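\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,total={6.0in,8.8in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\md}{\textsc{Metric Dimension}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\W}{\textsf{W}}

\title{A Short Hardness Proof for Metric Dimension Parameterized by Feedback Vertex Set and Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph is \emph{resolving} if every vertex is determined by its distances to the members of $S$. The \md\ problem asks whether a given graph has a resolving set with at most $k$ vertices. Galby, Khazaliya, Mc~Inerney, Sharma, and Tale [SIAM J.\ Discrete Math.\ 2023] showed that it is \W[1]-hard parameterized by the feedback vertex set number plus the pathwidth. We give a short proof of their theorem by a direct reduction from \textsc{Sat}. It avoids their case analysis over pairs of vertices, because the intended solution covers the graph, apart from its leaves, by unique shortest paths. The same proof shows more: the problem is \NP-complete on bipartite graphs of feedback vertex set number at most~$6$ and pathwidth at most~$8$.
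\end{abstract}

\section{Introduction}

Resolving sets go back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}. A set $S\subseteq V(G)$ is \emph{resolving} if no two vertices of $G$ have the same distances to all the vertices of $S$. Given $G$ and an integer $k$, \md\ is the problem of deciding whether there is such a set with $|S|\le k$.

The problem is \NP-complete~\cite{GJ}. Hartung and Nichterlein~\cite{HN} showed that it is \W[2]-hard parameterized by $k$, and raised the question of the feedback vertex set number. For pathwidth, Bonnet and Purohit~\cite{BP} obtained \W[1]-hardness, and Li and Pilipczuk~\cite{LP} obtained \NP-hardness at pathwidth~$24$. Recent preprints prove \NP-hardness at treewidth two (Benoit~\cite{Benoit}) and on planar graphs of pathwidth at most four (Chakraborty, Ordyniak, and Siebertz~\cite{COS}). The graphs built in~\cite{LP,Benoit,COS} contain unboundedly many disjoint cycles, so these results do not apply to the feedback vertex set number.

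That parameter was treated by Galby, Khazaliya, Mc~Inerney, Sharma, and Tale~\cite{GKMST}, whose main theorem is that \md\ is \W[1]-hard parameterized by the feedback vertex set number plus the pathwidth. We know of no other proof of it. Their reduction starts from \textsc{NAE-Integer-3-Sat}. Much of its analysis goes into checking that the intended solution is resolving, which takes piecewise distance formulas and several pages of cases according to where two vertices lie. They leave open whether the problem is in \XP\ for the feedback vertex set number, and Tale~\cite{TaleSMD} recently asked whether it is \NP-complete when both parameters are constant.

\subparagraph*{Our contributions.}
We give a simpler proof of the theorem of Galby et al., which also settles these two questions (the first assuming $\textsf{P}\neq\NP$). The only result we use without proof is the \NP-completeness of \textsc{Sat}. The simplification comes from an elementary fact: if $s,s'\in S$ are joined by a unique shortest path, then each vertex of that path is told apart from \emph{all} other vertices by $s$ and $s'$. Our graph is designed so that such paths cover everything except the leaves. Checking that the solution is resolving then amounts to comparing the lengths of a few paths.

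Several ingredients are borrowed. The comparison of numbers through three hub vertices, by paths whose lengths vary in opposite directions, is due to Li and Pilipczuk~\cite{LP}. Tale~\cite{TaleGS} used it to prove the analogue of our result for \textsc{Geodetic Set}. From Galby et al.~\cite{GKMST} we take the use of a spare twin leaf to test through which edge a shortest path arrives, and the encoding of a choice by the location of a solution vertex along a path. Our normal form for formulas uses the variable splitting of Tovey~\cite{Tovey}, and literals are laid out on a line much as in Arkin et al.~\cite{Arkin}. We claim no novelty for the fact about unique shortest paths. A closely related covering condition defines monitoring edge-geodetic sets~\cite{MEG}.

\section{Preliminaries}

\subparagraph*{Graph theory.}
We write $[n]=\{1,\dots,n\}$. Graphs are finite, simple, and connected, and $d(u,v)$ is the distance between $u$ and $v$. A \emph{leaf} is a vertex of degree one. A \emph{feedback vertex set} is a set of vertices whose removal leaves a forest. For pathwidth, see~\cite{Cygan}.

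\subparagraph*{Metric Dimension.}
A vertex $w$ \emph{resolves} $u$ and $v$ if $d(w,u)\ne d(w,v)$. Two leaves with a common neighbor are resolved only by themselves, so every resolving set contains one of them. The following is our only tool for showing that a set is resolving.

\begin{observation}\label{obs:cover}
Let $G$ have at least three vertices, and let $S\subseteq V(G)$. Suppose that every non-leaf lies on a path that is the unique shortest path between two vertices of $S$, and that no two leaves outside $S$ have a common neighbor. Then $S$ is resolving.
\end{observation}

\begin{proof}
Let $u$ and $v$ have the same distances to all the vertices of $S$. We show that $u=v$. Suppose that one of them, say $u$, is not a leaf. It lies on the unique shortest path between some $s,s'\in S$. Then $d(s,v)+d(v,s')=d(s,s')$, so $v$ lies on this path too, at the same distance from $s$, and $u=v$.

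If $u$ or $v$ is in $S$, then clearly $u=v$. Finally, if both are leaves outside $S$, then their neighbors are non-leaves with the same distances to all the vertices of $S$. These neighbors coincide by the first case, and hence $u=v$.
\end{proof}

\subparagraph*{Parameterized Complexity.}
We follow the terminology of~\cite{Cygan}. Suppose that a problem is \NP-hard on instances whose parameter is at most some constant. Then it is \W[1]-hard, since a polynomial-time reduction from \textsc{Clique} to these instances is a parameterized reduction. Moreover, it is not in \XP\ unless $\textsf{P}=\NP$.

\section{Feedback Vertex Set Number plus Pathwidth}

We reduce from \textsc{Sat}, after bringing the formula into a convenient form. We may assume that it has at least one clause and no empty clause. For each variable, replace its $r$ occurrences by new variables $y_1,\dots,y_r$, keeping the signs, and add the clauses $\neg y_1\vee y_2,\ \dots,\ \neg y_r\vee y_1$. These force $y_1=\dots=y_r$, so satisfiability is preserved. Each variable now has two occurrences of one sign and one of the other. Number all the occurrences $1,\dots,n$ so that those of each variable are consecutive, with the odd one out in the middle.

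We view the clauses $C_1,\dots,C_m$ as a partition of $[n]$, so $m\le n$. A \emph{conflict} is a pair of occurrences of the same variable with opposite signs. By the numbering, every conflict has the form $\{h,h+1\}$. Call a set $A\subseteq[n]$ \emph{good} if it meets every clause and contains no conflict. The formula is satisfiable if and only if a good set exists.

\begin{theorem}\label{thm:main}
\md\ is \NP-complete on bipartite graphs of feedback vertex set number at most $6$ and pathwidth at most $8$. In particular, it is \W[1]-hard parameterized by the feedback vertex set number plus the pathwidth.
\end{theorem}

Membership in \NP\ is clear. Section~\ref{sec:red} describes the graph, Section~\ref{sec:claims} establishes two claims about it, and Section~\ref{sec:corr} proves the equivalence.

\subsection{Reduction}\label{sec:red}

Let $N=6n$ and $L=5N$. To \emph{link} two vertices is to join them by a path of a prescribed length with new internal vertices, and this path is called a \emph{link}. The letter $\sigma$ denotes a sign in $\{+,-\}$. The graph $G$ is built as follows (see Figure~\ref{fig:red}).

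\begin{itemize}
\item Create six \emph{hubs} $a^+,b^+,c^+,a^-,b^-,c^-$.

\item For each occurrence $i\in[n]$, create a path $Q_i$ of length $10L$ with ends $x_i^+$ and $x_i^-$, and attach a leaf $f_i$ to $x_i^+$. We call $x_i^\sigma$ a \emph{port} of sign $\sigma$. The ports have \emph{positions}
\[
\pi(x_i^+)=4j\ \text{ where } i\in C_j, \qquad\qquad \pi(x_i^-)=-4i .
\]
Link each port $x$ of sign $\sigma$ to $a^\sigma$, $b^\sigma$, and $c^\sigma$, with lengths $3L+\pi(x)$, $L$, and $3L-\pi(x)$, respectively.

\item Create the following vertices, called \emph{tests}, each with a sign and an interval:
\begin{itemize}
\item for each clause $C_j$, a test of sign $+$ with interval $[4j-2,\,4j+2]$;
\item for each conflict $\{h,h+1\}$, a test of sign $-$ with interval $[-4h-6,\,-4h+2]$;
\item for each $\sigma$, a test $z^\sigma$ of sign $\sigma$ with interval $[-L,L]$.
\end{itemize}
The tests other than $z^+$ and $z^-$ are \emph{proper}. Link each test of sign $\sigma$ and interval $[p,q]$ to both $a^+$ and $a^-$ with length $L-p$, to both $c^+$ and $c^-$ with length $L+q$, and to $b^\sigma$ with length $3L$.

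\item Let $M$ consist of $a^+,a^-,c^+,c^-$ and all the tests. Attach two leaves to each vertex of $M$.
\end{itemize}
The instance is $(G,k)$ with $k=|M|+n$, and it can be computed in polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[yscale=.9,
 v/.style={circle,draw,fill,inner sep=1.4pt},
 m/.style={rectangle,draw,fill=white,thick,inner sep=3pt},
 len/.style={midway,sloped,above,font=\scriptsize,inner sep=1.5pt}]
\node[v,label=above:{$x_i^+$}] (xp) at (0,1.8) {};
\node[v,label=below:{$x_i^-$}] (xm) at (0,-1.8) {};
\node[v,label=left:{$f_i$}] (f) at (-.8,1.8) {};
\node[v,label=above:{$b^+$}] (bp) at (5,3) {};
\node[m,label=above:{$a^+$}] (ap) at (5,1.8) {};
\node[m,label=above:{$c^+$}] (cp) at (5,.6) {};
\node[m,label=below:{$c^-$}] (cm) at (5,-.6) {};
\node[m,label=below:{$a^-$}] (am) at (5,-1.8) {};
\node[v,label=below:{$b^-$}] (bm) at (5,-3) {};
\node[m,label=right:{$t$}] (t) at (10.5,0) {};
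\draw (f)--(xp);
\draw[very thick] (xp)--node[left,font=\small]{$Q_i$} node[right,font=\scriptsize]{$10L$} (xm);
\draw (xp)--node[len]{$L$}(bp);
\draw (xp)--node[len,pos=.7]{$3L+\pi(x_i^+)$}(ap);
\draw (xp)--node[len,pos=.7]{$3L-\pi(x_i^+)$}(cp);
\draw (xm)--node[len,pos=.7]{$3L-\pi(x_i^-)$}(cm);
\draw (xm)--node[len,pos=.7]{$3L+\pi(x_i^-)$}(am);
\draw (xm)--node[len,pos=.7]{$L$}(bm);
\draw (bp)--node[len,pos=.3]{$3L$}(t);
\draw (ap)--node[len,pos=.3]{$L-p$}(t);
\draw (cp)--node[len,pos=.3]{$L+q$}(t);
\draw (cm)--node[len,pos=.3]{$L+q$}(t);
\draw (am)--node[len,pos=.3]{$L-p$}(t);
\end{tikzpicture}
\caption{The hubs, one occurrence $i$, and one test $t$ of sign $+$ with interval $[p,q]$. Labeled lines are paths of the given lengths. Squares are vertices of $M$, whose two leaves are not drawn.}
\label{fig:red}
\end{figure}

Every link and every $Q_i$ has even length, so $G$ is bipartite. After the six hubs are deleted, each component is a tree made of a spine (a path $Q_i$ or a single vertex) and paths hanging from it. So the hubs form a feedback vertex set. Such a tree has a path decomposition with bags of size at most three: move along the spine, and keep the current spine vertex in the bag while traversing each path hanging from it. Adding the hubs to every bag shows that $G$ has pathwidth at most $8$.

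The intuition is as follows. The budget leaves one free vertex $s_i$ for each occurrence $i$. Placing it closer to $x_i^+$ means $i\in A$, and placing it closer to $x_i^-$ means $i\notin A$. A proper test of sign $\sigma$ needs a shortest path from some $s_i$ that reaches it through $b^\sigma$. For this, $s_i$ must be closer to $x_i^\sigma$, and the position of $x_i^\sigma$ must lie in the interval of the test. The tests $z^+$ and $z^-$ impose no condition. They serve to put the links between the ports and $b^+,b^-$ on unique shortest paths.

\subsection{Preliminary Claims}\label{sec:claims}

All positions, and all endpoints of intervals of proper tests, have absolute value at most $4n+2<N$. Call a link \emph{crossing} if exactly one of its ends is in $M$. The following can be read off the construction.
\begin{itemize}
\item[(A)] Every link is longer than $L-N$, and every crossing link is longer than $3L-N$. A link with both ends in $M$ has length at most $2L$.
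\item[(B)] Every link joins a hub to a port or a test. A path whose ends are hubs, ports, or tests is a concatenation of whole links and paths $Q_i$.
\end{itemize}

A \emph{route} is a path of two links from a port to a test. Let $x$ be a port of sign $\sigma$, and let $t$ be a test with interval $[p,q]$. There are routes from $x$ to $t$ through $a^\sigma$ and through $c^\sigma$ and, if $t$ has sign $\sigma$, a third one through $b^\sigma$. Their respective lengths are
\begin{equation}\label{eq:routes}
4L+(\pi(x)-p),\qquad 4L+(q-\pi(x)),\qquad 4L .
\end{equation}

\begin{claim}\label{clm:routes}
A path of length at most $4L+2N$ from a port to a vertex of $M$ is a single link or a route.
\end{claim}

\begin{proof}
The path is too short to contain any $Q_i$, so it consists of links. It starts outside $M$ and ends in $M$, so one of them is crossing. With three or more links, it would be longer than $(3L-N)+2(L-N)=4L+2N$ by~(A). With two links, it ends at a test by~(B), and so it is a route.
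\end{proof}

Let $R_i$ consist of $f_i$ and the internal vertices of $Q_i$.

\begin{claim}\label{clm:forced}
A resolving set of size at most $k$ consists of exactly one leaf at each vertex of $M$ and exactly one vertex of each $R_i$.
\end{claim}

\begin{proof}
The path of links through $x_i^+,b^+,z^+,a^-,x_i^-$ gives $d(x_i^+,x_i^-)<9L$. Let $g_i$ be the neighbor of $x_i^+$ on $Q_i$. For every $w\notin R_i$, we obtain
\[
d(w,g_i)=\min\{d(w,x_i^+)+1,\ d(w,x_i^-)+10L-1\}=d(w,x_i^+)+1=d(w,f_i).
\]
Hence a resolving set meets each $R_i$. It also meets the pair of leaves at each vertex of $M$. These are $k$ disjoint sets.
\end{proof}

\subsection{Correctness of the reduction}\label{sec:corr}

Theorem~\ref{thm:main} follows from the next two lemmas.

\begin{lemma}
If $G$ has a resolving set of size at most $k$, then there is a good set.
\end{lemma}

\begin{proof}
Let $S$ be such a resolving set, and let $s_i$ be its vertex in $R_i$. We show that
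\[
A=\{i\in[n] : d(s_i,x_i^+)<d(s_i,x_i^-)\}
\]
is good. Let $t$ be a proper test, of sign $\sigma$ and with interval $[p,q]$. Let $t'$ be its neighbor on the link to $b^\sigma$, and let $t''$ be the leaf at $t$ that is not in $S$. Some $s\in S$ resolves $t'$ and $t''$. Since $d(s,t'')=d(s,t)+1$ and $G$ is bipartite, we have $d(s,t')=d(s,t)-1$. By Claim~\ref{clm:forced}, $s$ is not on the link between $b^\sigma$ and $t$. Hence some shortest path $P$ from $s$ to $t$ ends with this whole link.

Suppose that $s$ is a leaf at a vertex $v\in M$. As $b^\sigma\notin M$, the part of $P$ from $v$ to $t$ contains two crossing links, so $d(v,t)>6L-2N>4L$. However, $v$ is joined to $t$ by at most two links with ends in $M$, so $d(v,t)\le4L$ by~(A), a contradiction.

Thus $s=s_i$ for some $i$, and $P$ contains an end $x$ of $Q_i$. Averaging the first two lengths in~\eqref{eq:routes} gives $d(x,t)\le 4L+(q-p)/2\le 4L+4$. By Claim~\ref{clm:routes}, the part of $P$ from $x$ to $t$ is therefore the route through $b^\sigma$. So $x=x_i^\sigma$ and $d(x,t)=4L$. Neither of the other two routes is shorter, which means that $\pi(x_i^\sigma)\in[p,q]$.

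All the numbers in $[p,q]$ have sign $\sigma$, so $\pi(x_i^{-\sigma})\notin[p,q]$. By~\eqref{eq:routes}, $d(x_i^{-\sigma},t)<4L$. Consequently,
\[
d(s_i,x_i^\sigma)+4L=d(s_i,t)\le d(s_i,x_i^{-\sigma})+d(x_i^{-\sigma},t)<d(s_i,x_i^{-\sigma})+4L .
\]
We have found an $i$ with $\pi(x_i^\sigma)\in[p,q]$ and $d(s_i,x_i^\sigma)<d(s_i,x_i^{-\sigma})$. For the test of a clause $C_j$, this says that $i\in C_j\cap A$. For the test of a conflict $\{h,h+1\}$, it says that $i\in\{h,h+1\}\setminus A$. Hence $A$ is good.
\end{proof}

\begin{lemma}
If there is a good set, then $G$ has a resolving set of size $k$.
\end{lemma}

\begin{proof}
Let $A$ be good. The \emph{near} end of $Q_i$ is $x_i^+$ if $i\in A$, and $x_i^-$ otherwise. Let $s_i$ be the vertex that splits $Q_i$ into a segment of length $5L-N$ to the near end and a segment of length $5L+N$ to the other end. Let $S$ consist of $s_1,\dots,s_n$ and one leaf at each vertex of $M$, so that $|S|=k$.

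No two leaves outside $S$ have a common neighbor, and a unique shortest path ending at a vertex of $M$ extends to one ending at its leaf in $S$. By Observation~\ref{obs:cover}, it suffices to cover all the links and all the $Q_i$ by unique shortest paths with ends in $M\cup\{s_1,\dots,s_n\}$. We use three kinds of paths. Note that every path from $s_i$ to $M$ begins with one of the two segments of $Q_i$.

\medskip\noindent
\textbf{1.} \emph{The links with both ends in $M$.}
Such a link has length at most $2L$. By~(B), any other path between its ends contains some $Q_i$ or at least three links, so it is longer than $3(L-N)>2L$.

\medskip\noindent
\textbf{2.} \emph{For all $i$ and $\sigma$, the three paths that go from $s_i$ along $Q_i$ to $x_i^\sigma$, and continue by the link to $a^\sigma$, by the link to $c^\sigma$, or by the route through $b^\sigma$ to $z^\sigma$.}
Each of the three continuations has length at most $4L$. Every other path from $x_i^+$ or $x_i^-$ to the same target is longer than $4L+2N$. This follows from Claim~\ref{clm:routes}, since the other routes to $z^\sigma$ are longer than $5L-N$ by~\eqref{eq:routes}. The two segments of $Q_i$ differ in length by only $2N$, so each of the three paths is a unique shortest path. Together they cover all the $Q_i$, all the links at ports, and the links between $b^\sigma$ and $z^\sigma$.

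\medskip\noindent
\textbf{3.} \emph{One path to each proper test $t$.}
Let $t$ have sign $\sigma$ and interval $[p,q]$. Since $A$ is good, there is an $i$ such that $x_i^\sigma$ is the near end of $Q_i$ and $p<\pi(x_i^\sigma)<q$. Go from $s_i$ along $Q_i$ to $x_i^\sigma$, and continue by the route through $b^\sigma$ to $t$. This path has length $(5L-N)+4L=9L-N$. By Claim~\ref{clm:routes} and~\eqref{eq:routes}, every other path from $x_i^\sigma$ to $t$ is longer than $4L$, and every path from $x_i^{-\sigma}$ to $t$ is longer than $4L-2N$. As $(5L+N)+(4L-2N)=9L-N$, our path is the unique shortest one. It covers the link between $b^\sigma$ and $t$.

\medskip
All the links and all the $Q_i$ are now covered, so $S$ is resolving.
\end{proof}

\section{Conclusion}

Covering a graph by unique shortest paths gives a short proof of the hardness theorem of Galby et al.~\cite{GKMST}, and strengthens it to \NP-hardness for constant feedback vertex set number and pathwidth. We have not tried to optimize the constants. As the problem is easy on trees~\cite{Slater}, the least feedback vertex set number at which it becomes \NP-hard lies between $1$ and $6$, unless $\textsf{P}=\NP$.

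Our solutions are large, and the trees left after deleting the hubs have unboundedly many branching vertices in total. The reduction therefore does not address two further parameters proposed in~\cite{GKMST}: the feedback vertex set number plus the solution size, and the distance to disjoint paths.

\begin{thebibliography}{99}
\small

\bibitem{Slater}
P.~J. Slater. Leaves of trees. \emph{Congressus Numerantium}, 14:549--559, 1975.

\bibitem{HM}
F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars Combinatoria}, 2:191--195, 1976.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HN}
S.~Hartung and A.~Nichterlein. On the parameterized and approximation hardness of metric dimension. In \emph{CCC 2013}, pages 266--276.

\bibitem{BP}
\'E.~Bonnet and N.~Purohit. Metric dimension parameterized by treewidth. In \emph{IPEC 2019}. arXiv:1907.08093.

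\bibitem{LP}
S.~Li and M.~Pilipczuk. Hardness of metric dimension in graphs of constant treewidth. In \emph{IPEC 2021}, pages 24:1--24:13. arXiv:2102.09791.

\bibitem{Benoit}
T.~Benoit. Metric dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.

\bibitem{COS}
D.~Chakraborty, S.~Ordyniak, and S.~Siebertz. Metric dimension parameterized by bag-connected treewidth and bag-connected pathwidth. arXiv:2611.09733, 2026.

\bibitem{GKMST}
E.~Galby, L.~Khazaliya, F.~Mc~Inerney, R.~Sharma, and P.~Tale. Metric dimension parameterized by feedback vertex set and other structural parameters. \emph{SIAM Journal on Discrete Mathematics}, 37(4):2241--2264, 2023. arXiv:2206.15424.

\bibitem{TaleSMD}
P.~Tale. On the hardness of strong metric dimension. arXiv:2608.06747, 2026.

\bibitem{TaleGS}
P.~Tale. Geodetic set on graphs of constant pathwidth and feedback vertex set number. In \emph{IPEC 2025}. arXiv:2504.17862.

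\bibitem{Tovey}
C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\bibitem{Arkin}
E.~M. Arkin, A.~Banik, P.~Carmi, G.~Citovsky, M.~J. Katz, J.~S.~B. Mitchell, and M.~Simakov. Choice is hard. In \emph{ISAAC 2015}.

\bibitem{MEG}
S.~R. Dev, S.~Dey, F.~Foucaud, K.~Narayanan, and L.~Ramasubramony Sulochana. Monitoring edge-geodetic sets in graphs. arXiv:2210.03774.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\end{thebibliography}

\end{document}
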